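\documentclass[a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\SF}{\textsc{Steiner Forest}\xspace}
\newcommand{\ST}{\textsc{Steiner Tree}\xspace}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}

\title{A Simpler and Faster Approximation Scheme for\\
Steiner Forest in Bounded Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the approximability of \SF on graphs of treewidth~$k$. The problem
asks for a cheapest set of edges that connects each of a given list of vertex
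pairs, and it is NP-hard already for $k=3$. Feldmann and Lampis [TALG,~2025]
showed that a $(1+\eps)$-approximation can be found in time
$2^{O(\frac{k^2}{\eps}\log\frac{k}{\eps})}\cdot n^{O(1)}$. We give a short,
self-contained proof of their theorem, which also lowers the runtime to
$2^{O(\frac{k}{\eps}\log k)}\cdot n^{O(1)}$. One pass of primal-dual moat
growing along a tree decomposition adds demands until the active terminals of
every bag fall into $O(k/\eps)$ groups. This raises the optimum by a factor of
at most $1+\eps$, and the new instance can be solved exactly by a routine
dynamic program.
\end{abstract}

\section{Introduction}

\SF is a basic problem of network design. An instance is a graph $G=(V,E)$ on
$n$ vertices with positive edge weights, together with a set $D$ of vertex pairs
called \emph{demands}, whose ends are the \emph{terminals}. A set of edges is
\emph{feasible} if it contains a path between the two ends of every demand, and
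the task is to find a feasible set of minimum total weight.

On general graphs the problem has a $2$-approximation~\cite{AKR95,GW95}, and it
is APX-hard even in the special case of \ST, where all terminals must be
connected to each other~\cite{CC08}. Bounding the treewidth $k$ separates the two
problems. While \ST can be solved in time $2^{O(k)}n^{O(1)}$~\cite{BCKN15}, \SF
is NP-hard for $k=3$~\cite{Gassner10,BHM11}. Bateni, Hajiaghayi and
Marx~\cite{BHM11} gave a $(1+\eps)$-approximation running in time
$n^{O(k^2/\eps)}$, and asked whether the exponent can be made independent of $k$
and~$\eps$. An algorithm of this kind is called an \emph{efficient parameterized
approximation scheme (EPAS)}. Feldmann and Lampis found one.

\begin{theorem}[Feldmann and Lampis~\cite{FL25}]\label{thm:FL}
On graphs of treewidth $k$, a $(1+\eps)$-approximation for \SF can be computed
in time $2^{O(\frac{k^2}{\eps}\log\frac{k}{\eps})}\cdot n^{O(1)}$.
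\end{theorem}

To our knowledge, theirs is the only proof of Theorem~\ref{thm:FL} so far. The
purpose of this paper is to give a simpler one. The only outside result it needs
is that a nice tree decomposition of width $O(k)$ can be computed. It also saves
a factor of $k$ in the exponent and removes $\eps$ from the logarithm.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $0<\eps\le1$. On graphs of treewidth at most $k$, a
$(1+\eps)$-approximation for \SF can be computed deterministically in time
$2^{O(\frac{k}{\eps}\log k)}\cdot n^{O(1)}$.
\end{theorem}

Since the problem is trivial on forests, Theorem~\ref{thm:main} implies
Theorem~\ref{thm:FL}.

\subsection{Overview of Techniques}

A terminal is \emph{active} at a bag of a rooted tree decomposition if it lies
strictly below the bag and one of its partners does not. A dynamic program has
to remember which component of the solution each active terminal belongs to.
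There are at most $k+1$ such components, as each must meet the bag, but the
number of active terminals is unbounded.

\smallskip
\textbf{The earlier proof.} Feldmann and Lampis~\cite{FL25} first rebalance the
decomposition to logarithmic height and reduce the aspect ratio of the weights.
A level-by-level charging argument and nets at every distance scale then split
the active terminals of each bag into
$O(\frac{k^6}{\eps^2}\log^3\frac{n}{\eps})$ sets, each of which stays together
in a near-optimal solution. These are too many sets to try all assignments to
components. They therefore modify the solution again, using the charging
argument of~\cite{BHM11}, and encode its components by a second family of nets.
The resulting partitions are passed to the dynamic program of~\cite{BHM11}, and
a win/win argument absorbs the powers of $\log n$ in the runtime.

\smallskip
\textbf{Growing moats.} We keep the idea of finding sets of active terminals
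that stay together, but obtain $O(k/\eps)$ sets per bag in one step. All
assignments can then be tried, and of the ingredients above only a dynamic
program remains.

We visit the bags bottom-up and grow moats around the active terminals, as in
the primal-dual algorithm of Agrawal, Klein and Ravi~\cite{AKR95} and Goemans
and Williamson~\cite{GW95}. There are two changes: a moat pauses when it touches
the current bag, and we move on to the next bag as soon as at most $2k/\eps$
moats are growing. We do not buy the edges found in this way. We only add demands
between the active terminals that they connect.

For each unit of growth the optimum pays at least $2k/\eps$, since it has to
leave every growing moat. On the other hand, it already connects these moats to
the $k+1$ vertices of the bag. The reverse deletion and degree counting argument
of~\cite{GW95}, applied after contracting the optimum, then shows that
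satisfying the new demands costs at most $2k$ extra per unit of growth. The
ratio of the two rates is~$\eps$.

\subsection{Related work}

Moat growing was used as a preprocessing step for \SF in the prize-collecting
clustering of~\cite{BHM11}. There its growth is limited by budgets derived from
a $2$-approximation, and its purpose is to split the instance into nearly
independent parts before building a spanner. Eisenstat, Klein and
Mathieu~\cite{EKM12} refined this step to obtain an efficient scheme for planar
graphs. They also gave a fixed-parameter algorithm for graphs of bounded width,
which covers the vicinity of each separator by few regions. Its error is $\eps$
times the weight of the whole graph, so it does not yield Theorem~\ref{thm:FL}.
Handling active terminals in batches is also central to the schemes for the
Euclidean plane~\cite{BKM15} and for doubling metrics~\cite{CHJ18}. Our
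comparison of $2k/\eps$ moats with $k+1$ components is similar in spirit to
Young's primal-dual analysis of weighted caching against a smaller
cache~\cite{Young94}.

The dynamic program of Section~\ref{sec:dp} is a variant of the one
in~\cite{BHM11}. We claim no novelty for it, and include a proof so that the
whole argument can be checked here.

For general graphs, the factor $2$ was recently improved by Ahmadi et
al.~\cite{AGHJM25}, and Gupta and Traub~\cite{GT25} simplified their approach.
Exact algorithms for restricted graph classes are given in~\cite{FL25,EKL26}.

\section{Preliminaries}\label{sec:prelims}

We assume that $G$ is simple, that the weights $w(e)$ are rational, and that a
feasible solution exists. For $F\subseteq E$ let $\cost(F)=\sum_{e\in F}w(e)$,
and let $\opt(D)$ be the minimum cost of a set that is feasible for~$D$. If $X$
is a set of vertex pairs (edges, demands, or both), the \emph{components of $X$}
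are the vertex sets of the connected components of the graph $(V,X)$. The
components of $D$ are called \emph{groups}. A pair \emph{leaves} a vertex set if
exactly one of its ends lies in the set. Thus $F$ is feasible if and only if no
demand leaves a component of~$F$.

\begin{definition}
A \emph{tree decomposition} of $G$ is a rooted tree with a \emph{bag}
$B_x\subseteq V$ for each node $x$, such that both ends of any edge lie in a
common bag, and the nodes whose bags contain any given vertex form a non-empty
subtree. Its \emph{width} is $\max_x|B_x|-1$, and the \emph{treewidth} of $G$ is
the least possible width. The decomposition is \emph{nice} if the root and the
leaves have empty bags, and every non-leaf node $x$ has either two children with
bag $B_x$, or one child whose bag differs from $B_x$ by the addition or removal
of one vertex.
\end{definition}

For a node $x$ we use the following notation.
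\begin{itemize}
\item $U_x$ is the set of vertices that occur only in bags of proper descendants
of $x$.
\item $E_x$ is the set of edges with at least one end in $U_x$.
\item $A_x$ is the set of \emph{active terminals}: those $s\in U_x$ for which
there is a demand $\{s,t\}\in D$ with $t\notin U_x$.
\end{itemize}
Unlike in~\cite{FL25}, the vertices of $B_x$ are never active at $x$. Two
standard facts follow directly from the definition of a tree decomposition.
\begin{description}
\item[(T1)] Every edge of $E_x$ has both ends in $U_x\cup B_x$. Hence a
connected subgraph of $G$ that meets $U_x$ and avoids $B_x$ lies inside $U_x$.
\item[(T2)] If $y$ is an ancestor of $x$, then $U_x\subseteq U_y$. If $x$ and
$y$ are incomparable in the tree, then $U_x\cap U_y=\emptyset$ and
$E_x\cap E_y=\emptyset$.
\end{description}

\begin{definition}
The \emph{load} of $D$ in a tree decomposition is the maximum, over all nodes
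$x$, of the number of groups that meet $A_x$.
\end{definition}

\section{An efficient parameterized approximation scheme via moat growing}

In Section~\ref{sec:load} we reduce the load to $O(k/\eps)$, and in
Section~\ref{sec:dp} we solve instances of small load exactly. We start with two
tools. The first combines Korhonen's algorithm~\cite{Korhonen21} with the usual
conversion to a nice decomposition~\cite[Lemma~7.4]{CFK15}.

\begin{lemma}[\cite{Korhonen21,CFK15}]\label{lem:td}
Given a graph of treewidth at most $k$, a nice tree decomposition of width at
most $2k+1$ with $O(kn)$ nodes can be computed in time $2^{O(k)}n^{O(1)}$.
\end{lemma}

All decompositions below have polynomially many nodes. The second tool says that
active terminals must reach the bag, and that a vertex of $U_x$ which is not
active at $x$ never becomes active later.

\begin{observation}\label{obs:active}
Let $x$ be a node.
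\begin{enumerate}
\item[(a)] Every feasible solution connects each vertex of $A_x$ to a vertex of
$B_x$.
\item[(b)] If $y$ is not a proper descendant of $x$, then
$A_y\cap U_x\subseteq A_x$.
\end{enumerate}
\end{observation}

\begin{proof}
A path from a vertex of $A_x$ to a partner outside $U_x$ meets $B_x$ by~(T1),
which gives~(a). For~(b), let $s\in A_y\cap U_x$. Then $U_y$ meets $U_x$, so
by~(T2) the node $y$ is $x$ or an ancestor of $x$, and $U_x\subseteq U_y$. A
partner of $s$ outside $U_y$ therefore also lies outside $U_x$.
\end{proof}

\subsection{Reducing the load}\label{sec:load}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:reduce}
Given an instance of \SF, a tree decomposition of width $k\ge1$, and $\eps>0$,
one can compute in polynomial time a demand set $D'\supseteq D$ of load at most
$2k/\eps+k+1$ such that $\opt(D')\le(1+\eps)\opt(D)$.
\end{lemma}

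We first construct $D'$ and bound its load, and then exhibit a cheap solution
for it. Throughout Section~\ref{sec:load}, the sets $A_x$ refer to the original
demands $D$.

\subsubsection{Grouping active terminals}

The algorithm maintains an edge set $Z$ and a \emph{slack} $r(e)$ for each edge.
Initially $Z=\emptyset$, $r=w$ and $D'=D$. It visits every node once, children
before parents. During the visit of $x$, a \emph{moat} is a component of the
current set $Z$ that meets $A_x$ and avoids $B_x$. The visit consists of applying
Rule~1 as long as possible, and then Rule~2 once.

\begin{description}
\item[Rule 1:] If there are more than $2k/\eps$ moats, let $d(e)\in\{0,1,2\}$ be
the number of moats that the edge $e$ leaves, and let
$\Delta=\min\{r(e)/d(e)\mid d(e)>0\}$. Add one edge attaining this minimum
to~$Z$, and decrease the slack of every edge $e$ by $\Delta\cdot d(e)$.
\item[Rule 2:] Add to $D'$ all pairs of vertices of $A_x$ that lie in a common
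component of $Z$.
\end{description}

By Observation~\ref{obs:active}(a), each moat is left by an edge of every
feasible solution, so $\Delta$ is well defined. Each application of Rule~1 merges
two components of $Z$, so there are fewer than $n$ applications. Each at most
doubles the common denominator of the slacks. Hence the algorithm runs in
polynomial time.

\begin{claim}\label{claim:load}
The load of $D'$ is at most $2k/\eps+k+1$.
\end{claim}

\begin{proof}
The new demands create no new active terminals. Indeed, suppose that $\{s,t\}$
was added at node~$y$, and that $s\in U_x$ and $t\notin U_x$. As
$t\in U_y\setminus U_x$, the node $y$ is not a descendant of $x$, and
Observation~\ref{obs:active}(b) gives $s\in A_x$.

When Rule~2 is applied at $x$, the set $A_x$ is covered by at most $2k/\eps$
moats and at most $k+1$ components of $Z$ that meet $B_x$. For each of these, the
rule puts its vertices from $A_x$ into a single group of~$D'$.
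\end{proof}

\subsubsection{A near-optimal solution}

We call the applications of Rule~1 \emph{steps} and number them $1,\dots,m$ over
the whole run. Let $d_i$ and $\Delta_i$ be the values used in step $i$, let $e_i$
be the edge it adds, and let $Z_i=\{e_1,\dots,e_{i-1}\}$ be the edge set just
before it. From now on $Z=\{e_1,\dots,e_m\}$, and we write
$d_i(X)=\sum_{e\in X}d_i(e)$. Slacks never increase or become negative, and the
slack of $e_i$ is zero after step $i$. Therefore
\begin{equation}\label{eq:slack}
w(e)\ \ge\ \sum_{i=1}^m\Delta_i\,d_i(e)\quad\text{for all $e\in E$, with equality
if $e\in Z$.}
\end{equation}

Fix an optimal solution $F^\star$ for $D$. By Rule~2, $F^\star\cup Z$ is feasible
for $D'$. We prune $Z$ by reverse deletion: start with $M=Z$, and for
$j=m,\dots,1$ remove $e_j$ from $M$ if $F^\star\cup(M\setminus\{e_j\})$ is
feasible for~$D'$. Let $M$ denote the final set, so that $F^\star\cup M$ is
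feasible for $D'$. This pruning takes place only in the analysis.

\begin{claim}\label{claim:degree}
For every step $i$ we have $d_i(M)\le 2k$.
\end{claim}

\begin{proof}
Suppose that step $i$ occurs during the visit of $x$. Let $K=F^\star\cup Z_i$ and
$M'=M\setminus Z_i$. Call a component of $K$ a \emph{bag component} if it meets
$B_x$, and an \emph{inner component} if it is contained in $U_x$.

We first show that no demand of $D'$ leaves an inner component $C$. The original
demands and those added before step $i$ are satisfied by $K$. Any other demand
has both ends in $A_y$, where $y$ is $x$ or a node visited after $x$. If one of
its ends were in $C$, that end would lie in $A_x$ by
Observation~\ref{obs:active}(b). Then $F^\star$ would connect it to $B_x$,
contradicting $C\subseteq U_x$.

Next, $K\cup M'$ is feasible for $D'$, but $K\cup(M'\setminus\{e_j\})$ is
infeasible for every $e_j\in M'$. This is because $j\ge i$, so all of
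$Z_i\cup M'$ was still present when reverse deletion decided to keep $e_j$. Let
$H$ be the multigraph with edge set $M'$ obtained by contracting each component
of $K$ to a vertex. Since every edge of $M'$ is needed, $H$ is a forest, and each
leaf of $H$ is left by some demand of $D'$. So no inner component is a leaf
of~$H$.

Let $H'$ be the subforest of $H$ formed by the edges of $M'\cap E_x$ and their
ends. By~(T1), each vertex of $H'$ is an inner component or a bag component. Say
there are $a$ of the former and $b\le k+1$ of the latter. An inner component
keeps all its edges when passing from $H$ to $H'$, so those in $H'$ have degree
at least~$2$. Hence the degrees of the bag components in $H'$ sum to $0$ if $H'$
is empty, and otherwise to at most
\[
2(a+b-1)-2a\ =\ 2(b-1)\ \le\ 2k .
\]

Finally, each moat of step $i$ lies in $U_x$ by~(T1), and it lies in a bag
component by Observation~\ref{obs:active}(a). An edge $e\in M$ that leaves a
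moat is thus in $E_x$ and not in $Z_i$, so it is an edge of $H'$, and at least
$d_i(e)$ of its ends lie in bag components. So $d_i(M)$ is at most the above
degree sum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
In view of Claim~\ref{claim:load}, it remains to bound $\opt(D')$. In step $i$
there are more than $2k/\eps$ moats, and each is left by an edge of $F^\star$.
Hence $d_i(F^\star)\ge2k/\eps$, and Claim~\ref{claim:degree} gives
$d_i(M)\le\eps\,d_i(F^\star)$. Since $M\subseteq Z$, we obtain
from~\eqref{eq:slack} that
\[
\cost(M)\ =\ \sum_{i=1}^m\Delta_i\,d_i(M)\ \le\
\eps\sum_{i=1}^m\Delta_i\,d_i(F^\star)\ \le\ \eps\cost(F^\star).
\]
Thus $\opt(D')\le\cost(F^\star\cup M)\le(1+\eps)\opt(D)$.
\end{proof}

\subsection{Instances with bounded load}\label{sec:dp}

We now turn to the exact algorithm, which we will apply to the demand set
produced by Lemma~\ref{lem:reduce}.

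\begin{lemma}\label{lem:dp}
Given a nice tree decomposition of width $k\ge1$ in which the demand set $D$ has
load at most $g$, an optimal \SF solution can be computed in time
$(k+1)^{O(k+g)}\cdot n^{O(1)}$.
\end{lemma}

Fix a node $x$, and call the vertices of $V\setminus U_x$ \emph{outer}. A set
$P\subseteq E_x$ is \emph{viable} if no demand leaves a component of $P$ that is
contained in $U_x$. The \emph{signature} of $P$ consists of two partitions of the
outer vertices: the one induced by the components of $P$, and the one induced by
the components of $P\cup D$. We show that viable sets with equal signatures are
interchangeable, and that there are few signatures.

\begin{claim}\label{claim:exchange}
If $F$ is feasible, then $P=F\cap E_x$ is viable. If moreover $P'\subseteq E_x$
is viable and has the same signature as $P$, then $F'=(F\setminus P)\cup P'$ is
feasible.
\end{claim}

\begin{proof}
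A component of $P$ contained in $U_x$ is also a component of $F$, so no demand
leaves it. For the second statement, note that the edges of $F\setminus P$ join
outer vertices. As the first partitions agree, any two outer vertices that are
connected in $F$ are also connected in $F'$.

Let $\{s,t\}\in D$. If the component of $s$ or of $t$ in $P'$ is contained in
$U_x$, then it contains both $s$ and $t$ by viability. Otherwise $P'$ connects
$s$ and $t$ to outer vertices $s'$ and $t'$, possibly by trivial paths. Then
$s'$ and $t'$ are connected in $P'\cup D$, and hence in $P\cup D$, as the second
partitions agree. Since $F$ is feasible and contains $P$, they are connected in
$F$, and hence in $F'$. So $F'$ connects $s$ to $t$.
\end{proof}

\begin{claim}\label{claim:count}
The viable sets at $x$ have at most $(k+1)^{2(k+1)+g}$ different signatures.
\end{claim}

\begin{proof}
By viability and~(T1), a viable set $P$ connects every vertex of $A_x$ to $B_x$.
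We record (i)~the partition of $B_x$ induced by $P$, (ii)~the partition of $B_x$
induced by $P\cup D$, and (iii)~for each group meeting $A_x$, one vertex of $B_x$
to which it is connected in $P\cup D$. There are at most $(k+1)^{2(k+1)+g}$
possible records, so it suffices to show that the record determines the
signature.

Outer vertices not in $B_x$ are isolated in $P$, so (i) determines the first
partition. For the second, let $W$ consist of $B_x$ and the outer vertices of the
groups meeting $A_x$. Items (ii) and (iii) determine which pairs of $W$ are
connected in $P\cup D$. Now take a path in $P\cup D$ between two outer vertices
and cut it at all its outer vertices. Each piece is either a single demand, or
passes through $U_x$ and so has both ends in~$W$. Hence the second partition is
generated by the connected pairs of $W$ and the demands between outer vertices,
and the latter do not depend on $P$.
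\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
Call an edge of $E_x$ \emph{new} at $x$ if it does not lie in $E_y$ for any child
$y$ of $x$. In a nice decomposition, new edges exist only if $x$ has a single
child $y$ with $B_y=B_x\cup\{v\}$ for some $v\notin B_x$. They then join $v$ to
$B_x$, so there are at most $k$ of them.

We compute a table $\mathcal T_x$ of subsets of $E_x$ for every node, children
before parents. A \emph{candidate} at $x$ is the union of an arbitrary set of new
edges with one entry from the table of each child. In particular, the only
candidate at a leaf is $\emptyset$. For each signature that occurs among the
viable candidates, $\mathcal T_x$ stores one cheapest viable candidate with this
signature. Viability and signatures can be computed in polynomial time, so
Claim~\ref{claim:count} gives the stated runtime.

For correctness, we maintain an optimal solution $F$ such that
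$F\cap E_y\in\mathcal T_y$ for every processed node $y$ that has no processed
parent. Initially any optimal solution will do. When $x$ is processed,
$F\cap E_x$ is a candidate by the invariant, and it is viable by
Claim~\ref{claim:exchange}. We replace it by the entry of $\mathcal T_x$ with the
same signature. This does not increase the cost, and $F$ stays feasible by
Claim~\ref{claim:exchange}. Every other node $y$ to which the invariant now
applies is incomparable with $x$, so $F\cap E_y$ is unchanged by~(T2).

At the root we have $U_x=V$ and $E_x=E$, and there is only one signature. The
unique entry of its table is therefore the optimal solution $F$.
\end{proof}

The main theorem now follows by running the two algorithms in turn.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a nice tree decomposition of width at most $2k+1$ by Lemma~\ref{lem:td}.
Lemma~\ref{lem:reduce} yields in polynomial time a demand set $D'\supseteq D$ of
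load $O(k/\eps)$ in this decomposition. By Lemma~\ref{lem:dp}, we can find an
optimal solution for $D'$ in time
$(2k+2)^{O(k/\eps)}\cdot n^{O(1)}=2^{O(\frac{k}{\eps}\log k)}\cdot n^{O(1)}$.
This solution is feasible for $D$, and its cost is
$\opt(D')\le(1+\eps)\opt(D)$.
\end{proof}

\end{document}
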